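\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,esint}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}^{d-1}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

\title{A short proof of the $\Gamma$-convergence of\\ non-local, non-convex functionals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Brezis and Nguyen proved, with no monotonicity condition, that a family of non-local,
non-convex functionals on an interval $\Gamma$-converges in $L^p$ to a multiple of
$\int |u'|^p$. We give a short, elementary proof, which is the same for all $p\ge 1$ and all
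intervals. It rests on describing the limiting constant as the least mean energy of a
periodic profile. The argument also extends to every dimension.
\end{abstract}

\section{Introduction and statement of the main results}

Let $p\ge 1$, and let $\varphi:[0,+\infty)\to[0,+\infty)$ be a Borel function such that
\begin{equation}\label{cond-1}
\varphi(0)=0 \quad\text{and}\quad \varphi\le\beta \text{ for some constant } \beta,
\end{equation}
normalized by
\begin{equation}\label{cond-2}
\int_0^\infty \varphi(t)\,t^{-(p+1)}\,dt=1/2 .
\end{equation}
For $\delta>0$, an open set $I\subset\R$ and a measurable function $u$ on $I$, put
\[
\Lambda_\delta(u,I):=\int_I\int_I\frac{\varphi_\delta(|u(x)-u(y)|)}{|x-y|^{p+1}}\,dx\,dy,
\qquad\text{where } \varphi_\delta(t):=\delta^p\varphi(t/\delta).
\]
The purpose of this note is to give a simple proof of the following result of Brezis and
Nguyen \cite{BN-1d}.

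\begin{theorem}\label{thm-1}
Let $p\ge1$ and assume \eqref{cond-1}--\eqref{cond-2}. There is a constant $\kappa\in[0,1]$,
depending only on $\varphi$ and $p$, such that, for every open interval $I$, bounded or not,
$\Lambda_\delta(\cdot,I)$ $\Gamma$-converges in $L^p(I)$, as $\delta\to0$, to
\[
\Lambda_0(u,I):=\kappa\int_I|u'|^p\,dx .
\]
\end{theorem}

We add three comments.

\smallskip
$\bullet$ On the meaning of $\Lambda_0$. For $p=1$ the integral stands for the total
variation. If $\kappa>0$, then $\Lambda_0=+\infty$ outside $W^{1,p}(I)$ when $p>1$, and
outside $BV(I)$ when $p=1$. If $\kappa=0$, then $\Lambda_0$ vanishes on all of $L^p(I)$.

\smallskip
$\bullet$ On the assumptions. In \cite{BN-1d} it is also required that $\varphi$ be piecewise
continuous and that $\varphi(t)\le\alpha t^{p+1}$ on $[0,1]$. Neither condition is needed here.

\smallskip
$\bullet$ On the method. In \cite{BN-1d}, $\kappa$ is defined as the $\Gamma$-liminf at the
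function $u(x)=x$ on $(0,1)$. The upper bound is obtained by correcting almost optimal
sequences near their endpoints and gluing them together. The lower bound requires a second
cell problem when $p=1$, and a regularity step followed by a blow-up argument when $p>1$.
Here $\kappa$ is an infimum over periodic profiles, with no limit in its definition; see
\eqref{def-k}. For the upper bound we \emph{compose} the given function with a profile and
average over the phase, so there is nothing to glue. The lower bound follows, for all
$p\ge1$ at once, from one inequality for difference quotients which holds at fixed $\delta$
(Lemma~\ref{lem-key}).

\medskip
The method is not confined to the line. For an open set $\Omega\subset\R^d$, define
$\Lambda_\delta(u,\Omega)$ as above, with $|x-y|^{p+d}$ in the denominator, and set
$\gamma_{d,p}:=\frac12\int_{\Sp}|\sigma_1|^p\,d\sigma$.

\begin{theorem}\label{thm-2}
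Let $p\ge1$, $d\ge2$, and assume \eqref{cond-1}--\eqref{cond-2}. Let $\Omega$ be $\R^d$ or a
bounded Lipschitz domain. Then $\Lambda_\delta(\cdot,\Omega)$ $\Gamma$-converges in
$L^p(\Omega)$ to $\kappa\,\gamma_{d,p}\int_\Omega|\nabla u|^p\,dx$, with the same $\kappa$ and
the same conventions as in Theorem~\ref{thm-1}.
\end{theorem}

This answers the question raised in \cite{BN-1d} of whether the monotonicity of $\varphi$ can
be dropped when $d>1$. It also shows that $\kappa$ does not depend on the dimension, as was
expected in \cite{AGP}.

For $\varphi$ proportional to the indicator function of $(1,+\infty)$, the $\Gamma$-convergence
is due to Nguyen \cite{Ng}, following work of Bourgain and Nguyen \cite{BoNg}, and the constant
was computed by Antonucci, Gobbino, Migliorini and Picenni \cite{AGMP}. Non-decreasing
$\varphi$ were treated in all dimensions in \cite{BN-1,BN-p}. Recently the strategy of
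\cite{Ng} was adapted to a different family of functionals in \cite{LYYYZ}, where averaged
difference quotients also appear, in the proof of a preliminary, non-sharp lower bound. For
non-monotone $\varphi$ we know of no proof other than that of \cite{BN-1d}.

Several ingredients below are borrowed. The construction in Lemma~\ref{lem-key} (prolong a
piece of $u$ by constants and repeat it periodically) and the two estimates applied to it come
from \cite{BN-1d}. There it is carried out at selected points and gives a non-sharp bound for
$p>1$. Our observation is that, combined with \eqref{def-k} and integrated over all points, it
gives the whole lower bound. The recovery family in Lemma~\ref{lem-rec} generalizes the
vertical segmentation $\delta\lfloor u/\delta\rfloor$ of \cite{AGMP}, where slicing is also
used to pass to higher dimensions. Periodic cell formulas are classical in homogenization (see
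\cite{Braides}), and averaging over translations is a familiar device for non-local functionals
(see, e.g., \cite{Gobbino}).

\section{Proof of the main result}\label{sect-proof}

Theorem~\ref{thm-1} amounts to the following two statements, for every $g\in L^p(I)$.
\begin{enumerate}
\item[(G1)] Whenever $g_\delta\to g$ in $L^p(I)$, one has
$\liminf_{\delta\to0}\Lambda_\delta(g_\delta,I)\ge\Lambda_0(g,I)$.
\item[(G2)] Some family $g_\delta\to g$ in $L^p(I)$ satisfies
$\limsup_{\delta\to0}\Lambda_\delta(g_\delta,I)\le\Lambda_0(g,I)$.
\end{enumerate}
We always work with Borel representatives that are finite at every point, and $\fint$ denotes
an average.

Call $w\in L^p_{\rm loc}(\R)$ a \emph{profile} if there is $L>0$ such that $w(s+L)=w(s)+L$ for
all $s\in\R$. Its mean energy is
\[
E(w):=\fint_0^L\int_\R\frac{\varphi(|w(s)-w(t)|)}{|s-t|^{p+1}}\,dt\,ds\in[0,+\infty].
\]
This is the mean value of a periodic function of $s$, so it does not depend on the choice of
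$L$. We shall prove (G1) and (G2) with
\begin{equation}\label{def-k}
\kappa:=\inf\big\{E(w);\ w\text{ is a profile}\big\}.
\end{equation}
By \eqref{cond-2} the profile $w(s)=s$ has mean energy $1$. Hence $0\le\kappa\le1$.

\begin{remark}\label{rem-k}
Let $v\in L^p_{\rm loc}(\R)$ satisfy $v(x+T)=v(x)+D$ for all $x$, where $T>0$ and $D\in\R$.
Then, for all $a\in\R$ and $\delta>0$,
\begin{equation}\label{scaling}
\kappa\,\frac{|D|^p}{T^{p-1}}\le
\int_a^{a+T}\!\!\int_\R\frac{\varphi_\delta(|v(x)-v(y)|)}{|x-y|^{p+1}}\,dy\,dx .
\end{equation}
Indeed, this is trivial if $D=0$, and replacing $v$ by $-v$ we may assume $D>0$. Then
$w(s):=\delta^{-1}v(a+\delta Ts/D)$ is a profile with $L=D/\delta$, and a change of variables
shows that the right-hand side equals $E(w)D^p/T^{p-1}$.
\end{remark}

\subsection{Proof of Property (G2)}\label{sect-G2}

Let $\cA$ be the set of continuous, compactly supported functions on $\R$ that are piecewise
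affine with finitely many pieces. We write $\Lambda^\psi_\delta$ for the functional built from
a function $\psi$ in place of $\varphi$. The first lemma is the usual pointwise upper bound
(compare \cite{BN-1,BN-p}), in a form that asks no regularity of $\psi$.

\begin{lemma}\label{lem-pw}
Let $\psi:[0,+\infty)\to[0,\beta]$ be a Borel function with $\psi(0)=0$ and
$N:=\int_\R\psi(|t|)\,|t|^{-(p+1)}\,dt<+\infty$. Then, for every $g\in\cA$,
\[
\limsup_{\delta\to0}\Lambda^\psi_\delta(g,I)\le N\int_I|g'|^p\,dx .
\]
\end{lemma}

\begin{proof}
Let $M$ be the Lipschitz constant of $g$. Split $I$ into finitely many intervals on which $g$
is affine. We estimate the contribution of $P\times Q$ for each pair $P,Q$ of these intervals.

Suppose that $g$ has slope $c\ne0$ on $Q$. Then $Q$ is bounded. Set
\[
F_\delta(x):=\int_Q\frac{\psi_\delta(|g(x)-g(y)|)}{|x-y|^{p+1}}\,dy,
\]
and substitute $t=g(y)-g(x)$, noting that $\int_\R\psi_\delta(|t|)\,|t|^{-(p+1)}\,dt=N$ for
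every $\delta$. If $x\in Q$, then $|x-y|=|t|/|c|$, so $F_\delta(x)\le N|c|^p$. Thus
$Q\times Q$ contributes at most $N\int_Q|g'|^p$. If $x\notin\overline Q$, the inequalities
$|x-y|\ge|t|/M$ and $\psi\le\beta$ give, respectively, the two bounds in
\[
F_\delta(x)\le\min\Big\{\frac{NM^{p+1}}{|c|},\ \frac{\beta\,\delta^p\,|Q|}{\dist(x,Q)^{p+1}}\Big\}.
\]
By dominated convergence, $\int_{\R\setminus Q}F_\delta\to0$. So the contributions of
$P\times Q$ and $Q\times P$ tend to $0$ for every $P\ne Q$.

There remain the pairs for which $g$ is constant on both $P$ and $Q$. If the two constants
agree, the contribution is $0$. Otherwise $\dist(P,Q)>0$ and one of $P,Q$ is bounded, so the
contribution is $O(\delta^p)$.
\end{proof}

\begin{lemma}\label{lem-rec}
Let $w$ be a profile with $E(w)<+\infty$, and let $g\in\cA$. There is a family $g_\delta\to g$
in $L^p(I)$ such that
\[
\limsup_{\delta\to0}\Lambda_\delta(g_\delta,I)\le E(w)\int_I|g'|^p\,dx .
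\]
\end{lemma}

\begin{proof}
Write $w(s)=s+\rho(s)$, where $\rho$ is $L$-periodic. For $\theta\in(0,L)$ and $t\ge0$, define
\[
g_{\delta,\theta}(x):=\delta\Big[w\Big(\theta+\frac{g(x)}{\delta}\Big)-w(\theta)\Big],
\qquad
\psi(t):=\fint_0^L\varphi\big(|w(\theta+t)-w(\theta)|\big)\,d\theta .
\]
By periodicity, $\fint_0^L\varphi(|w(\theta+s)-w(\theta+t)|)\,d\theta=\psi(|s-t|)$ for all
$s,t\in\R$. Tonelli's theorem therefore shows that $\psi$ satisfies the assumptions of
Lemma~\ref{lem-pw} with $N=E(w)$, and that
\begin{equation}\label{av-1}
\fint_0^L\Lambda_\delta(g_{\delta,\theta},I)\,d\theta=\Lambda^\psi_\delta(g,I).
\end{equation}
The difference $g_{\delta,\theta}-g=\delta[\rho(\theta+g/\delta)-\rho(\theta)]$ vanishes
outside $\supp g$. Hence
\begin{equation}\label{av-2}
\fint_0^L\|g_{\delta,\theta}-g\|_{L^p(I)}^p\,d\theta\le C\delta^p,
\qquad\text{where } C:=2^p\,|\supp g|\fint_0^L|\rho|^p .
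\end{equation}
By \eqref{av-1} and \eqref{av-2}, for each $\delta$ we can choose $\theta$ so that
$g_\delta:=g_{\delta,\theta}$ satisfies
\[
\Lambda_\delta(g_\delta,I)+\delta^{-1/2}\|g_\delta-g\|_{L^p(I)}^p
\le\Lambda^\psi_\delta(g,I)+C\delta^{p-1/2}.
\]
By Lemma~\ref{lem-pw}, the upper limit of the right-hand side is at most
$E(w)\int_I|g'|^p<+\infty$. Both assertions follow.
\end{proof}

\begin{proof}[Proof of Property (G2)]
We may assume that $\Lambda_0(g,I)<+\infty$. There are $g_n\in\cA$ such that
\[
g_n\to g\ \text{ in } L^p(I)\qquad\text{and}\qquad \Lambda_0(g_n,I)\to\Lambda_0(g,I).
\]
If $\kappa=0$, this is the density of $\cA$ in $L^p(I)$. If $\kappa>0$, it follows from two
standard facts. First, the restrictions of functions in $C_c^\infty(\R)$ are dense in
$W^{1,p}(I)$ \cite[Theorem 8.7]{Brezis-FA}, and hence, by affine interpolation, so are those of
functions in $\cA$. Second, every $g\in BV(I)$ is an $L^1$ limit of functions in $W^{1,1}(I)$
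whose total variations converge to that of $g$ \cite[Theorem 3.9]{AFP}.

By \eqref{def-k} and Lemma~\ref{lem-rec}, there are functions $g_{n,\delta}$ and numbers
$\delta_n$, strictly decreasing to $0$, such that
\[
\|g_{n,\delta}-g_n\|_{L^p(I)}\le 1/n\quad\text{and}\quad
\Lambda_\delta(g_{n,\delta},I)\le\Lambda_0(g_n,I)+1/n\qquad\text{for }\delta\le\delta_n .
\]
It suffices to take $g_\delta:=g_{n,\delta}$ for $\delta_{n+1}<\delta\le\delta_n$.
\end{proof}

\subsection{Proof of Property (G1)}\label{sect-G1}

The lower bound is contained in the next inequality.

\begin{lemma}\label{lem-key}
Let $I\subset\R$ be open, $u\in L^p(I)$, $\delta>0$ and $0<h\le\ell$. Let $J$ be a compact set
such that $[a,a+\ell]\subset I$ for every $a\in J$. Then
\begin{equation}\label{key}
\kappa\int_J\frac{|u(a+\ell)-u(a)|^p}{(\ell+h)^p}\,da
\le\frac{\ell+4h}{\ell+h}\,\Lambda_\delta(u,I)+2\beta\,|J|\Big(\frac\delta h\Big)^p .
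\end{equation}
\end{lemma}

\begin{proof}
For $x\in I$, set
\[
e(x):=\int_I\frac{\varphi_\delta(|u(x)-u(y)|)}{|x-y|^{p+1}}\,dy,
\qquad\text{so that}\quad\int_Ie=\Lambda_\delta(u,I).
\]
Fix $a\in J$. Put $b:=a+\ell$, $T:=\ell+h$, $D:=u(b)-u(a)$, and
\[
P_-:=[a-h,a),\qquad B:=[a,b),\qquad P_+:=[b,b+h)=P_-+T .
\]
Let $v:=u$ on $B$ and $v:=u(b)$ on $P_+$, and extend $v$ to $\R$ by the rule $v(x+T)=v(x)+D$.
Then $v=u(a)$ on $P_-$. The quantity
\[
\mu(X,Y):=\int_X\int_Y\frac{\varphi_\delta(|v(x)-v(y)|)}{|x-y|^{p+1}}\,dy\,dx
\]
is symmetric in $X,Y$ and is unchanged when both sets are translated by $T$. The right-hand
side of \eqref{scaling} is $\mu(B\cup P_+,\R)$, which we now estimate.

Since $\varphi\le\beta$, the pairs with $|x-y|\ge h$ contribute at most
$2\beta T(\delta/h)^p$. Consider a pair with $|x-y|<h$. If $x\in B$, then
$y\in P_-\cup B\cup P_+$. If $x\in P_+$, then $y\in B\cup P_+\cup(B+T)$, because $h\le\ell$.
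As $\mu(P_+,P_+)=0$ and $\mu(P_+,B+T)=\mu(P_-,B)$, these pairs contribute at most
\[
\mu(B,B)+2\mu(P_-,B)+2\mu(P_+,B).
\]
Clearly $\mu(B,B)\le\int_a^be$. For $x\in P_-$ and $y\in B$ we have $v(x)=u(a)$ and
$|x-y|\ge|a-y|$, whence $\mu(P_-,B)\le h\,e(a)$. In the same way, $\mu(P_+,B)\le h\,e(b)$.
Thus \eqref{scaling} gives
\[
\kappa\,\frac{|u(a+\ell)-u(a)|^p}{T^{p-1}}
\le\int_0^\ell e(a+s)\,ds+2h\,e(a)+2h\,e(a+\ell)+2\beta T\Big(\frac\delta h\Big)^p .
\]
Integrate over $a\in J$ and divide by $T$. Since $\int_Je(a+s)\,da\le\Lambda_\delta(u,I)$ for
$0\le s\le\ell$, we obtain \eqref{key}.
\end{proof}

\begin{proof}[Proof of Property (G1)]
We may assume that $\kappa>0$ and that $A:=\liminf_{\delta\to0}\Lambda_\delta(g_\delta,I)$ is
finite. Let $\zeta\in C_c^\infty(I)$, $J:=\supp\zeta$ and $0<\ell<\dist(J,\R\setminus I)$.
Apply \eqref{key} to $u=g_\delta$ with $h=\sqrt\delta$, and let $\delta\to0$. This gives
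\begin{equation}\label{quot}
\kappa\int_J\Big|\frac{g(x+\ell)-g(x)}{\ell}\Big|^p\,dx\le A .
\end{equation}
By H\"older's inequality, with $p'$ the exponent conjugate to $p$,
\[
\Big|\int_Ig\,\zeta'\,dx\Big|
=\lim_{\ell\to0}\Big|\int_J\frac{g(x+\ell)-g(x)}{\ell}\,\zeta(x)\,dx\Big|
\le(A/\kappa)^{1/p}\,\|\zeta\|_{L^{p'}(I)} .
\]
By duality, $g\in W^{1,p}(I)$ if $p>1$, $g\in BV(I)$ if $p=1$, and in both cases
$\kappa\int_I|g'|^p\le A$.
\end{proof}

Theorem~\ref{thm-1} is now proved.

\section{Extension to higher dimensions}\label{sect-d}

We prove Theorem~\ref{thm-2}, with $\kappa$ still given by \eqref{def-k}.

\subsection{Proof of Property (G2) for $d\ge2$}

Let $\cA$ now consist of the continuous functions on $\R^d$ that are affine on each of finitely
many non-overlapping simplices and vanish elsewhere. We claim that Lemma~\ref{lem-pw} holds
with the right-hand side $N\gamma_{d,p}\int_\Omega|\nabla g|^p$.

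Split $\Omega$, up to a null set, into its intersections with the simplices and the remaining
set. Let $Q$ be a piece on which $g$ has gradient $\xi\ne0$, and define $F_\delta$ as before,
with the exponent $p+d$. For $x\in Q$, polar coordinates give
\[
F_\delta(x)\le\int_{\R^d}\frac{\psi_\delta(|\xi\cdot z|)}{|z|^{p+d}}\,dz=N\gamma_{d,p}|\xi|^p .
\]
For arbitrary $x$, take as variables $t=g(y)-g(x)$ and the orthogonal projection $z$ of $y-x$
onto $\xi^\perp$. Since $|x-y|\ge\max\{|z|,|t|/M\}$,
\[
F_\delta(x)\le\frac1{|\xi|}\int_\R\int_{\xi^\perp}
\frac{\psi_\delta(|t|)}{\max\{|z|,|t|/M\}^{p+d}}\,dz\,dt=C_{d,p}\frac{NM^{p+1}}{|\xi|}.
\]
We also have $F_\delta(x)\le\beta\delta^p|Q|\dist(x,Q)^{-(p+d)}$, and $\dist(x,Q)>0$ for a.e.\
$x\in\Omega\setminus Q$. So $\int_{\Omega\setminus Q}F_\delta\to0$ by dominated convergence.
Pairs of pieces on which $g$ is constant contribute $O(\delta^p)$ as before. This proves the
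claim.

The rest of Section~\ref{sect-G2} does not depend on the dimension and applies word for word,
with the extra factor $\gamma_{d,p}$. The two approximation facts used there hold on $\Omega$
by \cite[Theorem 3.22]{AF} and \cite[Theorem 3.9]{AFP}. \qed

\subsection{Proof of Property (G1) for $d\ge2$}

For $\sigma\in\Sp$, $z\in\sigma^\perp$ and $X\subset\R^d$, write
$X_{\sigma,z}:=\{t\in\R;\ z+t\sigma\in X\}$ and $u_{\sigma,z}(t):=u(z+t\sigma)$. Polar
coordinates for $y-x$ give
\[
\Lambda_\delta(u,\Omega)=\frac12\int_{\Sp}\int_{\sigma^\perp}
\Lambda_\delta(u_{\sigma,z},\Omega_{\sigma,z})\,dz\,d\sigma .
\]
Let $g_\delta\to g$ in $L^p(\Omega)$. Again we may assume that $\kappa>0$ and
$A:=\liminf_{\delta\to0}\Lambda_\delta(g_\delta,\Omega)<+\infty$. Let $K\subset\Omega$ be
compact and $0<\ell<\dist(K,\R^d\setminus\Omega)$. Apply \eqref{key} to
$(g_\delta)_{\sigma,z}$, with $I=\Omega_{\sigma,z}$, $J=K_{\sigma,z}$ and $h=\sqrt\delta$.
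Integrating in $z$ and $\sigma$ and letting $\delta\to0$, we obtain the analogue of
\eqref{quot}:
\begin{equation}\label{quot-d}
\frac\kappa2\int_{\Sp}\int_K\Big|\frac{g(x+\ell\sigma)-g(x)}{\ell}\Big|^p\,dx\,d\sigma\le A .
\end{equation}
We conclude by mollification, following an idea of E.~Stein reported in \cite{Brezis-const}.
Let $\eta_\eps$ be a standard mollifier supported in the ball of radius $\eps$, with
$\eps+\ell<\dist(K,\R^d\setminus\Omega)$. By Jensen's inequality and \eqref{quot-d} for the
translates of $K$, the function $g*\eta_\eps$ also satisfies \eqref{quot-d}. Letting
$\ell\to0$ gives $\kappa\gamma_{d,p}\int_K|\nabla(g*\eta_\eps)|^p\le A$. Given
$\zeta\in C_c^\infty(\Omega;\R^d)$, take $K=\supp\zeta$ and let $\eps\to0$ to get
\[
\Big|\int_\Omega g\operatorname{div}\zeta\,dx\Big|
\le\Big(\frac{A}{\kappa\gamma_{d,p}}\Big)^{1/p}\|\zeta\|_{L^{p'}(\Omega)} .
\]
Property (G1) follows by duality. \qed

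\end{document}
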